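# Sharp implications and prices of fairness for indivisible chores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Chen and Doan compared the criteria EFX, EF1, MMS and PMMS for indivisible chores and bounded their prices of fairness. We improve every entry of their summary figure and table in which the upper and lower bounds differ. For additive costs, we determine the exact MMS guarantees of α-EFX and of PMMS for every number $n$ of agents, and the best $n$-independent guarantee of α-PMMS for every $\alpha<2$. We show that the price of MMS is $\Theta(n)$ and that the price of 2-MMS is $3n/16+O(1)$, and we find the leading constant for α-MMS for every $\alpha>1$. For submodular costs, the price of α-MMS is exactly $1+n(n-1)/\alpha$ for $\alpha<n$, and the two-agent prices of EF1 and EFX are exactly 3 and 4.

## 1. Setting and results

There are $n\ge2$ agents and a finite set $E$ of chores. Agent $i$ has a monotone cost function $c_i$ with $c_i(\emptyset)=0$. An allocation is a partition $(A_1,\dots,A_n)$ of $E$, with empty parts allowed.

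Let $\mathrm{MMS}_i(k,S)$ be the minimum, over partitions of $S$ into $k$ parts, of the largest $c_i$-cost of a part. Write $\mu_i=\mathrm{MMS}_i(n,E)$. For subadditive costs,
$$\mu_i\ge c_i(E)/n,\qquad \mu_i\ge c_i(e)\quad(e\in E).$$

For $\alpha\ge1$, an allocation is:

- **α-MMS** if $c_i(A_i)\le\alpha\mu_i$ for all $i$;
- **α-PMMS** if $c_i(A_i)\le\alpha\,\mathrm{MMS}_i(2,A_i\cup A_j)$ for all $i\ne j$;
- **α-EFX** if $c_i(A_i-e)\le\alpha c_i(A_j)$ for all $i\neq j$ and all $e\in A_i$ with $c_i(e)>0$;
- **EF1** if, for all $i\ne j$ with $A_i\neq\emptyset$, some $e\in A_i$ satisfies $c_i(A_i-e)\le c_i(A_j)$.

We omit α when it equals 1.

For a criterion $F$, let $\rho_n(F)$ be the least β such that every $F$-allocation in every additive $n$-agent instance is β-MMS.

For prices of fairness, normalize $c_i(E)=1$. The social cost of an allocation is $\sum_i c_i(A_i)$, and OPT is its minimum. As in [1], the *price of $F$* is the supremum, over instances admitting an $F$-allocation, of the least social cost of an $F$-allocation divided by OPT. The ratio is 1 if an optimal allocation satisfies $F$.

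### Previous results

The best previous bounds that I know are those of Sun, Chen and Doan [1, Propositions 3.5, 4.6, 4.7, 6.6, 6.7 and Section 7].

| Quantity | Previous bounds | This paper |
|---|---|---|
| $\rho_n(\alpha\text{-EFX})$ | at least $\max\{\frac{2n\alpha}{2\alpha+2n-3},\frac{2n}{n+1}\}$; at most $\min\{\frac{2n\alpha}{n-1+2\alpha},\frac{n\alpha+n-1}{n-1+\alpha}\}$ | exact for all $n,\alpha$ |
| $\rho_n(\text{PMMS})$, $n\ge4$ | at most $\frac{2n}{n+1}$; at least $\frac{2n+2}{n+3}$ for odd $n$ | exact for all $n$ |
| $\rho_n(\alpha\text{-PMMS})$, $n\to\infty$ | $[\frac{\alpha}{2-\alpha},\frac{2\alpha}{2-\alpha}]$ for $1<\alpha<\frac32$; no finite bound for $\alpha\ge\frac32$ | exact for all $\alpha<2$ |
| Additive price of MMS | $[n/2,\ n^2]$ | $[(n+1)/2,\ 2n]$ |
| Additive price of 2-MMS, $n\ge4$ | $[(n+3)/6,\ n]$ | $[\frac{3n}{16}+\frac12,\ \frac{3n}{16}+1]$ |
| Submodular price of 2-MMS, $n\ge3$ | $[(n+3)/6,\ n^2/2]$ | $1+n(n-1)/2$ |
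| Submodular price of $\frac32$-PMMS, $n=2$ | $[4/3,\ 8/3]$ | $7/3$ |
| Submodular price of EF1, $n=2$ | $[2,4]$ | $3$ |
| Submodular price of EFX, $n=2$ | $[3,4]$ | $4$ |

Later work addresses neighbouring questions. Garg and Sharma [2] classify implications between exact criteria. Qin [3] determines the MMS guarantees of EFX and PMMS for goods. Li, Li and Wu [4] show that proportionality up to any chore, which implies 2-MMS, has price $\Theta(n)$. Bei et al. [5] improve the existence guarantee of [1] from $\frac32$-PMMS to $\frac43$-PMMS. We do not study existence guarantees here.

### New results

**Theorem 1 (implications for additive costs).**

(a) For all $n\ge2$ and $\alpha\ge1$,
$$\rho_n(\alpha\text{-EFX})=\max_{k\in\{1,\dots,n\}}\min\Big\{k,\ \frac{n\alpha k}{\alpha k+(n-1)(k-1)}\Big\}.$$

(b) For all $n\ge2$,
$$\rho_n(\text{PMMS})=\frac{2\lceil n/2\rceil}{\lceil n/2\rceil+1}.$$

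(c) For $1\le\alpha<2$,
$$\sup_n\rho_n(\alpha\text{-PMMS})=\lim_{n\to\infty}\rho_n(\alpha\text{-PMMS})=
\begin{cases}
2\alpha,&1\le\alpha\le\frac54,\\[2pt]
\frac{5\alpha}{5-2\alpha},&\frac54<\alpha<\frac43,\\[2pt]
\alpha\big\lfloor\frac2{2-\alpha}\big\rfloor,&\frac43\le\alpha<2.
\end{cases}$$

Proposition 4.6 of [1] states the lower bound $(2n+2)/(n+3)$ for all $n\ge4$, but proves it for odd $n$. Part (b) shows that this bound is exact for odd $n$ and false for even $n$.

**Theorem 2 (prices for additive costs).** Let $P_n(\alpha)$ be the price of α-MMS for $n$ additive agents. Put $r=\lfloor\alpha\rfloor$ and $\gamma=\frac{r+1}{4r\alpha}$.

(a) If $n\ge2r$, then $P_n(\alpha)\ge\gamma n+\frac12$.

(b) $P_n(1)\le2n$.

(c) If $\alpha\ge2$, then $P_n(\alpha)\le\gamma n+1$.

(d) For every fixed $\alpha>1$, we have $P_n(\alpha)=(\gamma+o(1))n$.

**Theorem 3 (prices for submodular costs).** The following hold for submodular costs, and also for subadditive costs.

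(a) For $n\ge2$ and $1\le\alpha<n$, the price of α-MMS is $1+n(n-1)/\alpha$.

(b) For two agents, the price of EF1 is 3 and the price of EFX is 4.

For two agents α-PMMS and α-MMS coincide, so (a) gives the value $7/3$ in the table.

We do not determine $\rho_n(\alpha\text{-PMMS})$ for each finite $n$ when $\alpha>1$, the exact lower-order terms of $P_n(\alpha)$, or the leading constant of $P_n(1)$.

## 2. Proof of Theorem 1

Fix one agent. Write $c$ for her cost function, $\mu$ for her maximin share, $A$ for her bundle, and $B_2,\dots,B_n$ for the other bundles. In upper bounds we may assume $c(A)>0$ and discard chores of zero $c$-cost. In examples, every other agent has zero cost for her own chores, so her fairness constraints hold automatically.

We call the parts of an $n$-partition *bins*. Some examples use *filler*, meaning chores for which only the total cost in each bundle is prescribed. Suppose the non-filler chores fit in $n$ bins of capacity $T$, and the total cost including filler is at most $nT$. Then the filler can be cut into finitely many chores that fit in the remaining space, giving $\mu\le T$.

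### (a) Approximate EFX

Let
$$g(k)=\frac{n\alpha}{\alpha+(n-1)(1-1/k)}.$$
If $|A|=k$, then $c(A)\le k\mu$. Removing the cheapest chore of $A$ shows that $c(B_j)\ge(1-1/k)c(A)/\alpha$ for every $j$. Summing and using $c(E)\le n\mu$ gives $c(A)\le g(k)\mu$. Values $k>n$ need not be considered, because then $g(k)\le g(n)\le n$.

For tightness, let $A$ consist of $k\le n$ unit chores, and let each $B_j$ be filler of cost $(k-1)/\alpha$. This allocation is α-EFX, and $c(E)=nk/g(k)$. We can therefore arrange $\mu\le\max\{1,k/g(k)\}$, which gives $c(A)/\mu\ge\min\{k,g(k)\}$. ∎

### (b) Exact PMMS

The case $n=2$ is immediate. Let $n\ge3$ and $k=\lceil n/2\rceil$.

**Lower bound.** We use the example of [1], adjusted for parity. Let $A$ contain two chores of cost $k$. Let each of $B_2,\dots,B_{n-1}$ be one chore of cost $k$, and let $B_n$ contain $2k-1$ unit chores.

Every bipartition of $A\cup B_j$ has a part of cost at least $2k$. For $j=n$, this holds because the costs are integers with total $4k-1$. So the allocation is PMMS. Since $2k-1\le n$, we have $\mu\le k+1$.

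**Upper bound.** Normalize $c(A)=1$ and suppose that
$$\mu<\frac12+\frac1{2k}\le\frac34.$$
Then $|A|\ge2$.

Suppose first that $|A|\ge3$. Its cheapest chore costs at most $1/3$. Moving that chore to $B_j$ cannot make both bundles cost less than 1, so $c(B_j)\ge2/3$. Hence $\mu\ge\frac23+\frac1{3n}$. This is at least $3/4$ for $n\le4$, and it exceeds $\frac12+\frac1{2k}$ for $n\ge5$. Both are contradictions.

Thus $A$ consists of two chores. Write their costs and the maximin share as
$$a=\tfrac12+\eta,\qquad b=\tfrac12-\eta,\qquad \mu=\tfrac12+\delta,\qquad 0\le\eta\le\delta<\tfrac1{2k}.$$
In particular, $b>1/4$.

Call a set *blocking* if it has no partition $(X,Y)$ with $c(X)<a$ and $c(Y)<b$. By PMMS, every $B_j$ is blocking. Choose an inclusion-minimal blocking set $B'_j\subseteq B_j$. Every blocking set costs at least $a\ge1/2$.

*Step 1: at most one $B'_j$ has three or more chores.* Let such a set have cost $t$, and let $x\le t/3$ be the cost of its cheapest chore. Without that chore it has a partition $(X,Y)$ as above. Adding the chore to either side must fail, so $c(X)+x\ge a$ and $c(Y)+x\ge b$. Thus $t+x\ge1$, and $t\ge3/4$. Two such sets would give
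$$c(E)\ge1+\frac32+\frac{n-3}2=\frac n2+1>n\mu,$$
which is impossible.

*Step 2: exactly one does.* Give a chore weight 2 if its cost is at least $a$, weight 1 if its cost lies in $[b,a)$, and weight 0 otherwise. Fix a partition into $n$ bins of cost at most $\mu$. Each bin has weight at most 2, since $a+b>\mu$ and $3b>\mu$.

The set $A$ has weight at least 3. A blocking singleton has weight 2. In a minimal blocking pair, both chores cost less than $a$, so both must cost at least $b$. Such a pair also has weight 2. If every $B'_j$ had at most two chores, the total weight would be at least $2n+1$. So exactly one of these sets, say $B^*$, has three or more chores.

*Step 3: the bins split $B^*$.* The chores outside $B^*$ have total weight at least $3+2(n-2)=2n-1$. Counting only these chores, every bin has weight 2, except possibly one bin of weight 1.

Number the bins so that bin 1 contains the chore of $A$ of cost $a$, and the exceptional bin, if there is one, is bin $n$. The chores outside $B^*$ then cost at least $a$ in bin 1, at least $b$ in bin $n$, and at least $\min\{a,2b\}\ge1/2$ in every other bin. So the chores of $B^*$ cost at most $\delta-\eta$ in bin 1, at most $\delta+\eta$ in bin $n$, and at most $\delta$ in every other bin.

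Let $Y$ be the part of $B^*$ in bins $1,\dots,k$, and let $X$ be the rest. Since $k<n\le2k$,
$$c(Y)\le k\delta-\eta<b,\qquad c(X)\le k\delta+\eta<a.$$
This contradicts the fact that $B^*$ is blocking. ∎

### (c) Approximate PMMS

Put $k=\lfloor2/(2-\alpha)\rfloor\ge2$, so that $2-\frac2k\le\alpha<\frac{2k}{k+1}$. Define
$$\tau=\min\Big\{\frac1k,\ 1-\frac{k\alpha}{2k+1}\Big\}.$$
For $k\ge3$, the second term exceeds $\frac{3k+1}{(k+1)(2k+1)}\ge\frac1k$. For $k=2$, it is smaller than $1/2$ exactly when $\alpha>5/4$. The value claimed in the theorem is therefore $\alpha/\tau$. We prove
$$\frac{\alpha}{\tau+4/n}\le\rho_n(\alpha\text{-PMMS})\le\frac\alpha\tau,$$
with the upper bound for all $n$ and the lower bound for $n\ge2k+1$.

**Upper bound.** Normalize $c(A)=\alpha$. Then every bipartition of every $A\cup B_j$ has a part of cost at least 1. We must show $\mu\ge\tau$, so assume $\mu<1/k$.

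Since $c(A)>\mu$ and $c(E)\le n\mu$, some other bundle $B$ costs at most $\mu$. For $X\subseteq A$, consider the bipartition $(X\cup B,\,A\setminus X)$. It shows that $X$ is of one of two kinds:
$$\text{low: } c(X)\le\alpha-1<\frac{k-1}{k+1},\qquad\qquad
\text{high: } c(X)\ge1-\mu>\frac{k-1}{k}.$$

Call a chore of $A$ *small* if it costs at most
$$\frac{k-1}{k}-\frac{k-1}{k+1}=\frac{k-1}{k(k+1)},$$
and *large* otherwise. Adding a small chore to a low set leaves it low.

Every chore costs less than $1/k$, so $|A|>k$ and the set $L$ of the $k-1$ costliest chores of $A$ is low. Adding all the small chores to $L$, one at a time, leaves a low set. Its complement $Z$ in $A$ therefore costs at least 1 and consists of large chores.

Each chore of $Z$ costs at most $c(L)/(k-1)<1/(k+1)$, so $|Z|\ge k+2$. The chores of $L$ are at least as costly as those of $Z$. Hence $A$ contains at least $2k+1$ large chores.

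Any $k$ large chores cost more than $(k-1)/(k+1)$, so they form a high set. Averaging over the $k$-subsets of $2k+1$ large chores gives
$$\alpha\ge\frac{2k+1}{k}(1-\mu).$$
Thus $\mu\ge1-\frac{k\alpha}{2k+1}\ge\tau$.

**Lower bound.** We first build a bundle $A$ of cost α such that, after adding one chore of cost τ, every bipartition has a part of cost at least 1.

- If $\tau=1/k$, take $q=2k-2$ chores of cost $1/k$, and filler of cost $\alpha-2+2/k<2/k$. With the added chore there are $2k-1$ chores of cost $1/k$, and one part contains at least $k$ of them.
- Otherwise $5/4<\alpha<4/3$ and $\tau=1-2\alpha/5$. Take $q=5$ chores of cost $\alpha/5\le\tau$. If the added chore is with at least two of them, its part costs at least 1. If not, the other part costs at least $4\alpha/5>1$.

Let $n-q$ of the other bundles be single chores of cost τ. Let the remaining $q-1$ bundles be filler of cost $2-\alpha$ each. The union of $A$ with a filler bundle costs 2, so the allocation is α-PMMS.

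There are exactly $n$ non-filler chores, each of cost at most τ. The total filler cost is at most $(2k-2)\cdot\frac2k<4$ in the first case and at most 3 in the second. We can therefore arrange $\mu\le\tau+4/n$. ∎

## 3. Proof of Theorem 2

In this section costs are additive and normalized, and "fair" means α-MMS.

### (a) The lower bound

Choose $a$ with $\frac{\alpha}{(r+1)n}<a\le\frac1n$. There are $2r$ main chores. Each costs $a$ to agent 1 and $1/(2r)$ to every other agent. Add filler that is free for the other agents and makes $c_1(E)=1$ and $\mu_1=1/n$. This is possible because $2r\le n$.

We have $\mathrm{OPT}\le2ra$. A fair allocation exists: give the main chores to distinct agents and the filler to agent 2.

In any fair allocation, agent 1 has at most $r$ main chores. Since $a\le1/(2r)$, the social cost is at least $ra+1/2$. The ratio is at least $\frac12+\frac1{4ra}$, which tends to $\frac12+\gamma n$ as $a\downarrow\frac{\alpha}{(r+1)n}$. ∎

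### Three tools

The first lemma is a version, with hard budgets, of the bid-and-take argument of Li, Li and Wu [4].

**Lemma 4.** Let $R$ be a set of chores, and let $G$ be a nonempty set of agents with budgets $b_j>0$. Suppose that $c_j(e)\le b_j$ and $c_j(R)\le\ell$ for all $j\in G$ and $e\in R$, and that $\sum_{j\in G}b_j\ge2\ell$. Then $R$ can be divided among $G$ within the budgets, at total cost at most $\ell$.

*Proof.* Initially all agents of $G$ are active. Tentatively give each unassigned chore to an active agent for whom it is cheapest. If no budget is exceeded, accept this assignment and stop.

Otherwise choose an agent $j$ who is over budget. Her tentative bundle has a subset of cost in $(b_j/2,b_j]$. Indeed, take a single chore costing more than $b_j/2$ if there is one, and otherwise take a minimal subset costing more than $b_j/2$. Give her this subset permanently and deactivate her. Cancel the remaining tentative assignments and repeat.

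If $z$ is still active, every chore $e$ has been assigned, permanently or tentatively, at cost at most $c_z(e)$. The total cost is therefore at most $\ell$. If the last active agent exceeded her budget, the total would exceed $\frac12\sum_jb_j\ge\ell$. So the procedure stops successfully. ∎

**Lemma 5.** Let $c,v$ be nonnegative additive functions on a finite set $S$, and let $r\ge1$ be an integer. Suppose that $c(S)>C>0$ and $c(e)\le C/r$ for all $e\in S$. Then some $K\subseteq S$ satisfies
$$c(K)\le C,\qquad v(K)\ge\frac r{r+1}\cdot\frac C{c(S)}\,v(S).$$

*Proof.* Order the elements by decreasing $v(e)/c(e)$, with zero-cost elements first. Every prefix $P$ satisfies $v(P)\ge c(P)v(S)/c(S)$.

Let $P$ be the shortest prefix with $c(P)>C$. If the preceding prefix costs at least $rC/(r+1)$, take it as $K$. Otherwise,
$$0<\omega:=c(P)-C<\frac{rC}{r+1}+\frac Cr-C\le\frac C{2r}.$$

Any subset of $S$ of cost at least ω contains a group of cost in $[\omega,C/r]$. Take a single element of cost at least ω if there is one, and otherwise take a minimal subset of cost at least ω.

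Remove $r$ such groups successively from $P$. Since $c(P)=C+\omega$, the remainder always costs at least ω. This partitions $P$ into $r+1$ groups, each of cost at least ω. Deleting the group of least $v$-value leaves the required set $K$. ∎

We also use the following rounding theorem.

**Theorem (Shmoys–Tardos [7]).** Given a fractional assignment of a set $R$ of chores, there is an integral assignment of no larger total cost in which each agent $j$ has cost at most her fractional cost plus $\max_{e\in R}c_j(e)$.

### Common setup and proof of (b)

Take an instance admitting a fair allocation. Let $(O_1,\dots,O_n)$ be optimal, and put $o_j=c_j(O_j)$. Call $j$ *overloaded* if $o_j>\alpha\mu_j$. We may assume that some agent is overloaded. Then
$$V:=\mathrm{OPT}=\frac{\alpha s}{n}\qquad\text{for some }s>1.$$

If $\alpha\sum_j\mu_j\ge2$, apply Lemma 4 with $R=E$, $b_j=\alpha\mu_j$ and $\ell=1$. This gives a fair allocation of social cost at most 1. If $\alpha\sum_j\mu_j<2$, every fair allocation has social cost below 2. Hence
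$$\text{some fair allocation has social cost at most }2,\text{ and at most }1\text{ if }\alpha\ge2.\tag{1}$$
Since $V>\alpha/n$, this proves (b). ∎

For the sharper bounds, put
$$p=\frac r{(r+1)s}.$$
Given any weights $d_j\ge0$, let $v=\sum_jd_jc_j$. For each overloaded agent $i$, apply Lemma 5 with $S=O_i$, $c=c_i$ and $C=\alpha\mu_i$. Since $C/o_i\ge1/s$, she can keep a fair subset carrying at least a $p$-fraction of $v(O_i)$. Let all other agents keep their bundles. The set $R$ of released chores satisfies
$$\sum_jd_jc_j(R)\le(1-p)\sum_jd_j.\tag{2}$$

### (c) The case α ≥ 2

We find a fair allocation of social cost at most $V+1-p$. If $p\le V$, this follows from (1). So assume $p>V$.

Use (2) with $d_j=\max\{0,1/n-o_j\}$. Then
$$D:=\sum_jd_j\ge1-V>1-p>0.$$
Let $G=\{j:d_j>0\}$ and $\ell_j=c_j(R)$. If $\ell_j=0$ for some $j\in G$, give her all of $R$ and stop. Otherwise set
$$\lambda=\Big(\sum_{j\in G}d_j/\ell_j\Big)^{-1}.$$
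By Cauchy–Schwarz and (2), $D^2\le(1-p)D/\lambda$. Thus $\lambda D\le1-p$ and $\lambda\le1$.

Give each $j\in G$ the fraction $\lambda d_j/\ell_j$ of every chore of $R$. These fractions sum to 1. Agent $j$'s fractional cost is $\lambda d_j\le d_j$, and the total is at most $1-p$. After Shmoys–Tardos rounding, her whole bundle costs at most
$$o_j+d_j+\mu_j=\frac1n+\mu_j\le\alpha\mu_j.$$
So the allocation is fair and has the claimed social cost. Finally,
$$\frac{V+1-p}{V}=1+\frac n\alpha\cdot\frac{r+1}{r}\,p(1-p)\le1+\gamma n.\qquad∎$$

### (d) The case 1 < α < 2

By (a) and (c), only the upper bound for $1<\alpha<2$ remains. Here $\gamma=1/(2\alpha)$ and $p=1/(2s)$. It suffices to find a fair allocation of social cost at most
$$s/2+o(1),\tag{3}$$
uniformly over instances. By (1), we may assume $s\le4$, so $V\le8/n$.

Put $\eta=n^{-1/10}$, and take $n$ large enough that $\eta<\min\{\alpha-1,1/8\}$. Call agent $j$ *light* if $o_j\le\eta\mu_j$. The maximin shares of the non-light agents sum to at most $V/\eta=o(1)$. In particular, at least $n/2$ agents are light for large $n$.

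A light agent can keep $O_j$ and accept additional cost
$$b_j=(\alpha-\eta)\mu_j\ge\mu_j.$$
Let $B$ be the sum of these budgets.

**Case 1: $B\ge4/\eta$.** Use (2) with $d_j=b_j$ for light agents and $d_j=0$ otherwise. Let $\ell=1-p+\eta\le1$. By Markov's inequality, the light agents with $c_j(R)\le\ell$ have total budget at least $\eta B/\ell\ge4$. Lemma 4 divides $R$ among them. The resulting fair allocation has social cost at most
$$V+1-\frac1{2s}+\eta\le\frac s2+o(1).$$

**Case 2: $B<4/\eta$.** At most three agents are overloaded. All other agents keep their optimal bundles. Call a chore $e$ in an overloaded bundle $O_i$ *special* if $c_i(e)>\eta^3o_i$, or if $c_j(e)>\eta^3$ for some light agent $j$.

A light agent who has cost above $\eta^3$ for some chore has $b_j>\eta^3$. There are at most $4\eta^{-4}$ such agents, and each has at most $\eta^{-3}$ such chores. The number of special chores is therefore at most
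$$4\eta^{-7}+3\eta^{-3}\le7\eta^{-7}=o(n).$$

Give the special chores, one each, to the light agents with the smallest budgets. These agents stay within budget, and their budgets sum to at most
$$7\eta^{-7}\cdot\frac{2B}{n}\le56\eta^2=o(1).$$
Let $G$ be the set of remaining light agents.

Each overloaded agent now keeps each of her non-special chores independently with probability $1/s-\eta$. Let $R$ be the set of non-special chores released.

Consider a weighted sum of independent Bernoulli variables whose weights lie in $[0,\eta^3]$ and sum to at most 1. By Hoeffding's inequality, it exceeds its mean by more than η with probability at most $e^{-2/\eta}$. Apply this to the kept chores of each overloaded agent $i$, with weights $c_i(e)/o_i$. Apply it also to $R$ for each $j\in G$, with weights $c_j(e)$. Since $ne^{-2/\eta}<1$ for large $n$, there is an outcome in which:

- every overloaded agent $i$ keeps cost at most $o_i/s\le\alpha/n\le\alpha\mu_i$;
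- every $j\in G$ has $c_j(R)\le\ell:=1-1/s+2\eta$.

Note that $\ell\le s/4+2\eta$, because $(s-2)^2\ge0$.

If $\sum_{j\in G}b_j\ge2\ell$, Lemma 4 completes a fair allocation of social cost at most $\ell+o(1)$, which gives (3).

Otherwise $\sum_{j\in G}b_j<s/2+4\eta$. The maximin shares of the agents outside $G$ sum to $o(1)$, so $\alpha\sum_{j=1}^n\mu_j\le s/2+o(1)$. Then every fair allocation satisfies (3), and one exists by assumption. ∎

## 4. Proof of Theorem 3

We prove the upper bounds for subadditive costs and the lower bounds for submodular costs.

### (a) Approximate MMS

**Upper bound.** If an optimal allocation is not α-MMS, some agent $i$ satisfies $\mathrm{OPT}>\alpha\mu_i\ge\alpha/n$. Every α-MMS allocation has social cost at most $\alpha\mu_i+n-1$. The ratio is therefore at most $1+n(n-1)/\alpha$.

**Lower bound.** Li, Wang and Zhou [6] use a grid with coordinate-counting costs to rule out approximate MMS allocations. We delete one grid point and change the costs. Fair allocations then exist, but each of them charges every agent her full allowance.

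Let $M$ be a large multiple of $n$. For integers $M_j\ge2$ specified below, the *grid chores* are the points of
$$\prod_{j=1}^n\{0,\dots,M_j-1\}$$
other than the origin. Let $N_j(S)$ be the number of distinct $j$th coordinates among the grid chores in $S$. Agent $j$'s cost for grid chores is $f_j(N_j(S))$, where $f_j$ is increasing and concave with $f_j(0)=0$. This is submodular, since $N_j$ is a coverage function. We arrange that
$$f_j(M_j-1)=\alpha\mu_j<f_j(M_j)\qquad\text{for all }j.\tag{4}$$

*Agent 1.* Take $M_1=M$ and $f_1(t)=\frac{\alpha t}{n(M-1)}$. Since $\alpha<n$, we have $f_1(M)<1$ for large $M$. Add $n$ extra chores. Each adds $(1-f_1(M))/n$ to agent 1's cost and is free for everyone else.

Then $c_1(E)=1$. Splitting the first-coordinate values into $n$ equal groups, and adding one extra chore to each part, shows that $\mu_1=1/n$. So (4) holds for agent 1.

*Agents $j\ge2$.* In any $n$-partition, some part contains at least $\lceil M_j/n\rceil$ values of coordinate $j$. Splitting by that coordinate attains this bound. Hence $\mu_j=f_j(\lceil M_j/n\rceil)$.

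- If $\alpha=1$, take $M_j=2$, $f_j(1)=1-1/M$ and $f_j(2)=1$.
- If $\alpha>1$, take $M_j=M$ and set
$$\delta=\frac1{M-M/n},\qquad u=\frac{1-\delta}{\alpha-\delta}.$$
Let $f_j$ interpolate linearly between $(0,0)$, $(M/n,u)$ and $(M,1)$. For large $M$ we have $1/n<u<1$, so $f_j$ is increasing and concave. Moreover, $\mu_j=u$ and $f_j(M-1)=1-(1-u)\delta=\alpha u$.

In both cases $c_j(E)=1$, condition (4) holds, and $\alpha\mu_j\to1$ as $M\to\infty$.

An α-MMS allocation exists: give each grid chore to an agent whose coordinate in it is nonzero, and give the extra chores to agent 2.

Now take any α-MMS allocation. By (4), each agent $j$'s bundle misses some value $z_j$ of coordinate $j$. If some agent missed a nonzero value, we could choose $z=(z_1,\dots,z_n)\ne0$. This grid chore would belong to nobody. Hence each agent's bundle contains all $M_j-1$ nonzero values of her coordinate. The social cost is at least
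$$\sum_j\alpha\mu_j\longrightarrow\frac\alpha n+n-1.$$
Giving all grid chores to agent 1 and all extra chores to agent 2 costs $f_1(M)\to\alpha/n$. The price is therefore at least $1+n(n-1)/\alpha$. ∎

### (b) EF1 and EFX

**Upper bounds.** If an agent envies the other in an optimal allocation, subadditivity shows that her cost exceeds $1/2$. Thus either that allocation is envy-free, or $\mathrm{OPT}>1/2$. Every allocation has social cost at most 2, which gives the bound 4 for EFX, as in [1].

For EF1, suppose agent 1 violates EF1 in an optimal allocation $(O_1,O_2)$. Move her chores to agent 2 one at a time, stopping at the first allocation $(P,Q)$ in which agent 1 satisfies EF1. Let $e$ be the last chore moved. The violation in the preceding allocation gives
$$c_1(Q-e)<c_1(P)\le c_1(O_1).$$

If agent 2 satisfies EF1 in $(P,Q)$, use this allocation. Otherwise $c_2(P)<c_2(Q-e)$, and we use $(Q-e,\,P+e)$. There agent 1 has no envy, and agent 2 has no envy after removing $e$.

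In either case we obtain an EF1 allocation in which agent 1 pays at most $c_1(O_1)$. Its social cost is at most $\mathrm{OPT}+1<3\,\mathrm{OPT}$.

**Lower bounds.** Let $E$ be the disjoint union of two pairs $X$ and $Y$. Let $x(S)$ and $y(S)$ be the indicators that $S$ meets $X$ and $Y$, respectively. For $0<\varepsilon<1/2$, define the coverage functions
$$c_1=(\tfrac12+\varepsilon)x+(\tfrac12-\varepsilon)y,\qquad c_2=(1-\varepsilon)x+\varepsilon y.$$
The allocation $(X,Y)$ shows that $\mathrm{OPT}\le\frac12+2\varepsilon$.

An agent holding both chores of $X$ has cost above $1/2$ after any single removal, while the other bundle costs her less than $1/2$. So every EF1 allocation splits $X$ and has social cost at least $3/2$.

An EFX allocation must split $X$ for the same reason. It must also split $Y$: an agent holding one chore of $X$ and both chores of $Y$ still has cost 1 after removing a chore of $Y$, while the other bundle costs her less than 1. So every EFX allocation has social cost 2.

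Splitting both pairs is envy-free, so EF1 and EFX allocations exist. Letting $\varepsilon\to0$ gives the lower bounds 3 and 4. ∎
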